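\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\MCG}{\operatorname{MCG}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Classification of genus-$1$ smooth Lefschetz pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every relatively minimal genus-$1$ Lefschetz pencil is smoothly isomorphic to a holomorphic one. This answers a question of Hamada and Hayano and removes the holomorphicity assumption from their classification. We further classify the non-trivial $k$-holed torus relations up to Hurwitz moves alone: there is one class for $k\leq 7$, and there are five for $k=8$, nine for $k=9$ and none for $k\geq 10$. The main step works in any positive genus, and shows that disjoint $(-1)$-sections of a relatively minimal holomorphic Lefschetz fibration can be made holomorphic while staying disjoint. It also implies that genus-$2$ pencils with irreducible fibers and at least two base points are holomorphic. Finally, we show that in genus $1$ holomorphicity fails for sections of square $-2$, and finiteness fails for sections of square $-4$.
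\end{abstract}

\maketitle

\section{Introduction}

The known classification theorems for Lefschetz fibrations of small genus over the $2$-sphere say that these fibrations are holomorphic. Kas \cite{Kas} and Moishezon \cite{Moishezon} identified the non-trivial relatively minimal ones of genus $1$ with the elliptic fibrations $E(n)$. Siebert and Tian \cite{ST} proved holomorphicity in genus $2$ when the fibers are irreducible and the monodromy is transitive.

A Lefschetz \emph{pencil} amounts to a Lefschetz fibration together with a system of disjoint $(-1)$-sections, and these theorems give no control over the sections. In genus $1$, explicit systems were found by Korkmaz and Ozbagci \cite{KO} and by Tanaka \cite{Tanaka}. Hamada and Hayano \cite{HH} then classified the \emph{holomorphic} genus-$1$ pencils. Apart from trivial examples, these are the generic pencil $f_3$ of cubics in $\PP^2$, its blow-ups at $l\leq 8$ base points, and the generic pencil $f_{2,2}$ of curves of bi-degree $(2,2)$ in $\PP^1\times\PP^1$. They asked whether a non-holomorphic genus-$1$ pencil exists \cite[Question 1.3]{HH}. Non-holomorphic pencils exist in every genus $g\geq 3$ \cite{HKM}, and in even genus $g\geq4$ one ruled surface can carry infinitely many non-isomorphic pencils \cite{LS}. Our first result is that the answer in genus $1$ is negative.

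\begin{theorem}\label{T:main}
Every relatively minimal genus-$1$ Lefschetz pencil is smoothly isomorphic to a holomorphic one. If no fiber contains an embedded sphere, it is isomorphic to exactly one of the ten pencils in Table~\ref{Tbl:list}. Otherwise its monodromy factorization is the trivial one, $t_{\delta_1}\cdots t_{\delta_k}=t_{\delta_1}\cdots t_{\delta_k}$.
\end{theorem}

Here $\delta_1,\ldots,\delta_k$ are the boundary curves of the $k$-holed torus $\Sigma_1^k$. We write $\partial_k=t_{\delta_1}\cdots t_{\delta_k}$. A \emph{$k$-holed torus relation} is a factorization
\[
W:\quad t_{c_m}\cdots t_{c_1}=\partial_k\quad\text{in }\MCG(\Sigma_1^k)
\]
in which no $c_j$ bounds a disk. It is \emph{trivial} if the $c_j$ are the $\delta_i$ in some order. Theorem~\ref{T:main} classifies these relations up to Hurwitz moves, simultaneous conjugation and permutation of the boundary components. We can also classify them up to Hurwitz moves alone. Let $V(W)\subset H_1(\Sigma_1^k;\Z)$ be the subgroup generated by $c_1,\ldots,c_m$, and orient the $\delta_i$ as the boundary of $\Sigma_1^k$.

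\begin{theorem}\label{T:strict}
Two non-trivial $k$-holed torus relations $W$ and $W'$ are related by Hurwitz moves alone if and only if $V(W)=V(W')$. The subgroups that occur are exactly the following:
\begin{itemize}
\item for $k\leq 8$, the whole group $H_1(\Sigma_1^k;\Z)$;
\item for $k=8$, also the kernels of the four homomorphisms $H_1(\Sigma_1^8;\Z)\to\Z/2$ sending every $\delta_i$ to $1$;
\item for $k=9$, the kernels of the nine homomorphisms $H_1(\Sigma_1^9;\Z)\to\Z/3$ sending every $\delta_i$ to $1$.
\end{itemize}
There is no non-trivial relation for $k\geq 10$.
\end{theorem}

\renewcommand{\arraystretch}{1.2}
\begin{table}[htbp]
\centering
\begin{tabular}{|c||cccc|}\hline
pencil & $k$ & total space & $H_1/V(W)$ & Hurwitz orbits\\ \hline\hline
$f_3$ & $9$ & $\PP^2$ & $\Z/3$ & $9$\\ \hline
$f_{2,2}$ & $8$ & $\PP^1\times\PP^1$ & $\Z/2$ & $4$\\ \hline
$f_3\sharp\, l\overline{\PP}{}^2$ ($1\leq l\leq 8$) & $9-l$ & $\PP^2\sharp\, l\overline{\PP}{}^2$ & $0$ & $1$\\ \hline
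\end{tabular}
\medskip
\caption{The non-trivial genus-$1$ Lefschetz pencils, with $k$ base points. The last column counts monodromy factorizations up to Hurwitz moves alone. Explicit factorizations are given in \cite[Table 1]{HH}.}
\label{Tbl:list}
\end{table}

Both theorems rest on the following result, which holds in every positive genus. By an \emph{isotopy} of a $k$-tuple of disjoint sections we always mean one through $k$-tuples of pairwise disjoint sections of the same fibration.

\begin{theorem}\label{T:sections}
Let $f:Y\to\PP^1$ be a relatively minimal Lefschetz fibration of genus $g\geq1$, and let $S_1,\ldots,S_k$ be pairwise disjoint smooth sections of square $-1$.
\begin{enumerate}
\item If $f$ is holomorphic, then $(S_1,\ldots,S_k)$ is isotopic to a $k$-tuple of holomorphic sections.
\item Whether or not $f$ is holomorphic, the isotopy class of $(S_1,\ldots,S_k)$ is determined by the classes $[S_1],\ldots,[S_k]\in H_2(Y;\Z)$.
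\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:iff}
A Lefschetz pencil of positive genus with no embedded sphere in a fiber is isomorphic to a holomorphic pencil if and only if the fibration obtained by blowing up its base points is isomorphic to a holomorphic fibration.
\end{corollary}

Combining this with \cite{ST}, we obtain a result in genus $2$.

\begin{corollary}\label{C:genus2}
Every genus-$2$ Lefschetz pencil with irreducible fibers and at least two base points is isomorphic to a holomorphic one.
\end{corollary}

For a single section of $E(1)$, Theorem~\ref{T:sections} follows from the computation of the smooth Mordell--Weil group by Farb and Looijenga \cite{FL}. The difficulty for pencils is to keep several sections disjoint during the isotopy. We do this by making them pseudo-holomorphic and deforming the almost complex structure. The method is that of Gromov \cite{Gromov} and McDuff \cite{McDuff} for exceptional spheres, and we use almost complex structures compatible with the fibration, as in \cite[\S1]{ST}. The point is that for such structures a $(-1)$-section can never bubble, so that no genericity is needed and the path may end at the given complex structure.

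It is natural to hope that the whole Kas--Moishezon classification lifts to fibrations with sections. This would mean that every factorization of $\partial_k^{\,n}$ into positive twists along non-separating curves comes from a holomorphic Lefschetz fibration with $k$ disjoint holomorphic sections. Call such a factorization \emph{holomorphic}. Our last result shows that the hope fails at the first exponent beyond Theorem~\ref{T:main}.

\begin{theorem}\label{T:powers}
Consider factorizations in $\MCG(\Sigma_1^{16})$ into positive Dehn twists along non-separating curves.
\begin{enumerate}
\item The element $\partial_{16}^{\,2}$ has a non-holomorphic factorization.
\item For each even $n\geq4$, the element $\partial_{16}^{\,n}$ has infinitely many non-holomorphic factorizations, no two of which are Hurwitz equivalent.
\end{enumerate}
\end{theorem}

Our methods do not settle the following case, which lies outside the theorem of Siebert and Tian.

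\begin{question}
Is a genus-$2$ Lefschetz pencil with irreducible fibers, one base point and intransitive monodromy isomorphic to a holomorphic one?
\end{question}

Section~\ref{S:prelim} fixes conventions and disposes of the trivial relations. In Section~\ref{S:sections} we prove Theorem~\ref{T:sections} and its corollaries. Theorems~\ref{T:main} and \ref{T:strict} are proved in Section~\ref{S:orbits}, and Theorem~\ref{T:powers} in Section~\ref{S:powers}.

\section{Preliminaries}\label{S:prelim}

\subsection{Lefschetz pencils and fibrations}

We follow the conventions of \cite[\S2]{HH}. The total spaces are closed, connected, oriented $4$-manifolds, and the base is $\PP^1$. In complex charts compatible with the orientations, a critical point has the form $z^2+w^2$ and a base point has the form $[z:w]$. \emph{Each fiber contains at most one critical point.} By a fiber of a pencil we mean its closure. A pencil or fibration is \emph{relatively minimal} if no fiber contains an embedded sphere of square $-1$. An \emph{isomorphism} is a pair of orientation-preserving diffeomorphisms of the total spaces and of the bases that commutes with the maps.

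Blowing up the $k$ base points of a pencil gives a Lefschetz fibration with $k$ disjoint $(-1)$-sections. This fibration is relatively minimal exactly when no fiber of the pencil contains an embedded sphere. Conversely, blowing down disjoint $(-1)$-sections gives a pencil, which is holomorphic if the fibration and the sections are. Sections never pass through critical points.

We will use the following case of the Kas--Moishezon classification.

\begin{theorem}[\cite{Kas,Moishezon}; see also {\cite[\S8.1]{GS}}]\label{T:KM}
A relatively minimal genus-$1$ Lefschetz fibration over $\PP^1$ with twelve critical points is isomorphic to the holomorphic fibration $E(1)\to\PP^1$ obtained by blowing up the nine base points of $f_3$.
\end{theorem}

\subsection{Monodromy factorizations}\label{S:monodromy}

A factorization $t_{c_m}\cdots t_{c_1}=\partial_k^{\,n}$ in $\MCG(\Sigma_g^k)$ determines a genus-$g$ Lefschetz fibration with vanishing cycles $c_j$ and with $k$ disjoint sections of square $-n$. Every fibration with such sections gives a factorization of this form. A \emph{Hurwitz move} replaces two adjacent factors $t_ct_{c'}$ by $t_{t_c(c')}t_c$, or does the reverse. Two factorizations are \emph{strictly equivalent} if they are related by Hurwitz moves. They are \emph{Hurwitz equivalent} if we also allow simultaneous conjugation by an orientation-preserving diffeomorphism of $\Sigma_g^k$, which may permute the boundary components. Two pencils of positive genus are isomorphic if and only if their factorizations of $\partial_k$ are Hurwitz equivalent; see \cite{BH} and \cite[\S\S1, 2.2]{HH}.

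Fix an oriented torus $T$ with distinct points $x_1,x_2,\ldots$, and let $\Sigma_1^k$ be the complement of small disks around $x_1,\ldots,x_k$. Isotopy classes of non-separating curves in $\Sigma_1^k$ and in $T\setminus\{x_1,\ldots,x_k\}$ correspond bijectively, and this is compatible with Hurwitz moves. A \emph{marking} of a genus-$1$ fibration with disjoint sections $S_1,\ldots,S_k$ is an orientation-preserving diffeomorphism $\mu$ from $T$ to a regular fiber with $\mu(x_i)\in S_i$ for $i\leq k$. Markings of pencils are defined in the same way. A marked fibration determines a strict equivalence class of factorizations, since changing the system of reference paths changes the vanishing cycles by Hurwitz moves. This class is constant in smooth families of marked Lefschetz fibrations with disjoint sections.

The next lemma is essentially the genus-$1$ case of \cite[Lemma 3.3]{HH}. We include a direct proof.

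\begin{lemma}\label{L:dichotomy}
A non-trivial $k$-holed torus relation consists of twelve twists, all along non-separating curves. The trivial relation comes from a holomorphic pencil.
\end{lemma}

\begin{proof}
Each separating $c_j$ cuts off a planar subsurface containing a non-empty set $I_j$ of boundary components. Let $m_0$ be the number of non-separating $c_j$, and let $m_i$ be the number of sets $I_j$ containing $\delta_i$. Cap all boundary components except $\delta_i$, and apply the abelianization $\MCG(\Sigma_1^1)\to\Z$. It sends a non-separating twist to $1$ and the boundary twist to $12$, so $m_0+12m_i=12$.

If $m_0=12$, there are no separating curves. Otherwise $m_0=0$, and the sets $I_j$ partition the boundary. Suppose that some $I_j$ contains two components $\delta_i$ and $\delta_{i'}$. Capping all the others gives $t_{c_j}=t_{\delta_i}t_{\delta_{i'}}$ in $\MCG(\Sigma_1^2)$, which is false because $t_{c_j}$ is not central there. Hence the relation is trivial.

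For the last statement, take an elliptic curve $E$ and blow up $E\times\PP^1$ at $k$ points $(p_i,q_i)$, with the $p_i$ distinct and the $q_i$ distinct. Then blow down the proper transforms of the curves $\{p_i\}\times\PP^1$. The resulting pencil has vanishing cycles $\delta_1,\ldots,\delta_k$.
\end{proof}

\section{Exceptional sections of Lefschetz fibrations}\label{S:sections}

Throughout this section $f:Y\to\PP^1$ is a relatively minimal Lefschetz fibration of genus $g\geq 1$ with a section, and $F$ is the class of a fiber.

\subsection{Fibered almost complex structures}

Fix charts at the critical points and critical values in which $f=z^2+w^2$. Fix also a complex structure $j$ on the base that agrees with these charts near the critical values. Let $T^v=\ker df$, a plane bundle over $Y\setminus\Crit(f)$.

An almost complex structure $J$ on $Y$ is \emph{fibered} if it induces the orientation of $Y$, satisfies $df\circ J=j\circ df$, and agrees with the charts near $\Crit(f)$. Such a structure exists: choose a complex structure on $T^v$ and a complement to $T^v$, both induced by the Hermitian structure of the charts near $\Crit(f)$, and lift $j$ to the complement. If $f$ is holomorphic, we use holomorphic charts and the standard $j$, so that the complex structure of $Y$ is fibered.

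Since there is a section, $F\neq0$ in $H_2(Y;\mathbb{R})$. The Thurston--Gompf construction \cite[proof of Theorem 10.2.18]{GS} then gives a closed $2$-form $\eta$ that is positive on the smooth parts of the fibers and equals the standard K\"ahler form of the charts near $\Crit(f)$. Thus every fibered $J$ satisfies
\begin{equation}\label{E:eta}
\eta(v,Jv)>0\quad\text{for all non-zero }v\in\ker df,
\end{equation}
including at the critical points. (For Theorems~\ref{T:main} and \ref{T:strict} we only need $Y=E(1)$ with its complex structure, and there a K\"ahler form can serve as $\eta$.)

\begin{lemma}\label{L:path}
Let $J$ be fibered and let $S_1,\ldots,S_k$ be disjoint smooth sections. There is a smooth path $(J_t)_{t\in[0,1]}$ of fibered almost complex structures, all tamed by one symplectic form, such that $J_0=J$ and each $S_i$ is $J_1$-holomorphic.
\end{lemma}

\begin{proof}
Write $S_i$ as the image of $s_i:\PP^1\to Y$, where $f\circ s_i=\mathrm{id}$. Along $S_i$ put
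\[
\nu=ds_i\circ j-J\circ ds_i .
\]
Then $df\circ\nu=0$ and $\nu\circ j=-J\circ\nu$. So $\nu$ is a section, along $\bigcup S_i$, of the bundle of anti-linear maps $f^*T\PP^1\to T^v$. The $S_i$ are disjoint compact submanifolds of $Y\setminus\Crit(f)$, so we can extend $\nu$ to a section with compact support in $Y\setminus\Crit(f)$. Define
\[
J_t=J+t\,\nu\circ df .
\]
The identities $df\circ\nu=0$ and $\nu j+J\nu=0$ give $J_t^2=-1$ and $df\circ J_t=j\circ df$. Thus $J_t$ is fibered, and it equals $J$ on $\ker df$. Moreover $J_1\circ ds_i=J\circ ds_i+\nu=ds_i\circ j$.

Let $\omega_0$ be an area form on the base, and fix a metric on $Y$. On the compact set of pairs $(t,v)$ with $|v|=1$, the function $f^*\omega_0(v,J_tv)$ is non-negative. It vanishes only for $v\in\ker df$, and there $\eta(v,J_tv)>0$ by \eqref{E:eta}. Hence for large $C$ the closed form $\eta+Cf^*\omega_0$ tames every $J_t$.
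\end{proof}

\subsection{Deforming the sections}

We use three standard facts about a tamed almost complex structure on a closed $4$-manifold; see \cite{MS}.
\begin{itemize}
\item \emph{Positivity of intersections.} Two distinct embedded holomorphic spheres have non-negative intersection number, and it is zero only if they are disjoint.
\item \emph{The similarity principle.} A non-zero element of the kernel of a real-linear Cauchy--Riemann operator on a complex line bundle has isolated zeros of positive order.
\item \emph{Gromov compactness.} If $t_\nu\to t$ and a class $A\neq0$ contains a $J_{t_\nu}$-holomorphic sphere for every $\nu$, then $A$ is a finite sum of classes of non-constant $J_t$-holomorphic spheres.
\end{itemize}

\begin{proposition}\label{P:continuation}
Let $(J_t)_{t\in[0,1]}$ be a smooth path of fibered almost complex structures tamed by one symplectic form. Suppose that $A\in H_2(Y;\Z)$ satisfies $A^2=-1$ and contains a $J_1$-holomorphic section. Then for every $t$ the class $A$ contains exactly one $J_t$-holomorphic section $s_t$, and $s_t$ depends smoothly on $t$.
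\end{proposition}

\begin{proof}
Since $A^2<0$, positivity of intersections shows that there is at most one such section for each $t$. Let $I\subset[0,1]$ be the set of $t$ for which there is one. It contains $1$.

We first show that $I$ is open; this is the automatic transversality of \cite{Gromov,HLS}. For any section $s$, the form $ds+J_t\circ ds\circ j$ is killed by $df$, so it is a $(0,1)$-form with values in $s^*T^v$. At a solution $s$ in the class $A$, the linearization of the equation $ds+J_t\circ ds\circ j=0$ among sections is therefore a real-linear Cauchy--Riemann operator on $s^*T^v$. This is the normal bundle of $s$, and has degree $-1$. The operator has index $2(-1+1)=0$, and it is injective by the similarity principle. So it is invertible. By the implicit function theorem, $s$ extends to a smooth family of solutions for nearby parameters. Together with uniqueness, this also shows that $s_t$ is smooth in $t\in I$.

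We next show that $I$ is closed. Let $t$ be in its closure. By Gromov compactness,
\[
A=[u_0]+[u_1]+\cdots+[u_r],
\]
where the $u_a$ are non-constant $J_t$-holomorphic spheres. The maps $f\circ u_a$ are holomorphic, and their degrees add up to $A\cdot F=1$. After renumbering and reparametrizing, $u_0$ is a section and $u_1,\ldots,u_r$ lie in fibers. It remains to prove that $r=0$.

A fiber is a $J_t$-holomorphic curve with at most one node, near which $J_t$ is integrable. So each $u_a$ with $a\geq1$ lifts to a non-constant holomorphic map onto the normalization of a component of a fiber. Suppose that $g\geq2$. Since $f$ is relatively minimal, all these normalizations have positive genus. Hence $r=0$.

Suppose that $g=1$. All fibers are then irreducible, so $A=[u_0]+pF$ for an integer $p\geq r$. The class $c_1=c_1(Y,J_t)$ does not depend on $t$. We have $c_1(F)=0$, and $c_1([s])=2+[s]^2$ for every holomorphic section $s$. It follows that
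\[
2+[u_0]^2=c_1([u_0])=c_1(A)=1 .
\]
On the other hand $-1=A^2=[u_0]^2+2p$. Therefore $p=0$, and again $r=0$.

We conclude that $I=[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sections}]
Fix a fibered $J$; in case (1), take the complex structure of $Y$. Let $(J_t)$ be the path given by Lemma~\ref{L:path}. Proposition~\ref{P:continuation} gives smooth families $S_{i,t}$ of $J_t$-holomorphic sections with $S_{i,1}=S_i$. For $i\neq i'$ we have
\[
S_{i,t}\cdot S_{i',t}=0\neq S_{i,t}\cdot S_{i,t}.
\]
So $S_{i,t}$ and $S_{i',t}$ are distinct, and they are disjoint by positivity of intersections. Thus $(S_1,\ldots,S_k)$ is isotopic to the tuple $(S_{1,0},\ldots,S_{k,0})$ of $J$-holomorphic sections. This proves (1). Since $S_{i,0}$ is the only $J$-holomorphic section in the class $[S_i]$, it also proves (2).
\end{proof}

\begin{remark}\label{R:ambient}
The velocity field of an isotopy of disjoint sections is tangent to the fibers. It extends to a time-dependent section of $T^v$ with compact support in $Y\setminus\Crit(f)$. So the isotopy is induced by diffeomorphisms of $Y$ that preserve each fiber. In particular it carries markings to markings, and it does not change the monodromy factorization.
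\end{remark}

\begin{proof}[Proof of Corollary~\ref{C:iff}]
The blow-up of a holomorphic pencil is holomorphic. Conversely, suppose that the blown-up fibration is isomorphic to a holomorphic one. Transport the exceptional sections by the isomorphism, make them holomorphic by Theorem~\ref{T:sections}(1), and blow them down. By Remark~\ref{R:ambient}, the resulting holomorphic pencil has the same monodromy factorization as the given pencil. Hence the two are isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:genus2}]
Let the pencil have total space $X$, fiber class $F_X$, $k\geq2$ base points and $m$ critical points. We have $m>0$, since a genus-$2$ surface bundle over the sphere is trivial and has no $(-1)$-section. By \cite[Theorem A]{ST}, a genus-$2$ Lefschetz fibration with irreducible fibers is isomorphic to a holomorphic one if its monodromy is transitive, and this is the case whenever $m$ is not divisible by $40$ (loc.\ cit.). In view of Corollary~\ref{C:iff}, it suffices to show that $m<40$.

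Suppose that $m\geq40$. The blown-up fibration has Euler characteristic $m-4$ and signature $-3m/5$ \cite{Matsumoto}. Hence
\[
b_2^+(X)=\frac m5-3+b_1(X)>1,\qquad 2e(X)+3\sigma(X)=\frac m5-8+k>0 .
\]
Every fiber is irreducible and contains the base points. So by \cite{Gompf}, $X$ has a symplectic form $\omega$, Poincar\'e dual to $F_X$, for which the regular fibers are symplectic. The adjunction formula gives $K_X\cdot[\omega]=2-k\leq0$. Taubes \cite{Taubes} proved that $K_X\cdot[\omega]\geq0$ when $b_2^+>1$, with equality only if $K_X$ is torsion. Thus $K_X^2=0$, which contradicts $K_X^2=2e(X)+3\sigma(X)>0$.
\end{proof}

\section{Hurwitz orbits of holed torus relations}\label{S:orbits}

\subsection{Holomorphic models}

By Lemma~\ref{L:dichotomy}, a non-trivial $k$-holed torus relation comes from a marked, relatively minimal genus-$1$ fibration with twelve critical points and $k$ disjoint $(-1)$-sections. Theorem~\ref{T:KM}, Theorem~\ref{T:sections} and Remark~\ref{R:ambient} give the following.

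\begin{proposition}\label{P:model}
Every non-trivial $k$-holed torus relation $W$ is a monodromy factorization of $E(1)\to\PP^1$ with respect to some disjoint holomorphic sections $S_1,\ldots,S_k$ and some marking. \qed
\end{proposition}

Let $X$ be the surface obtained by blowing down $S_1,\ldots,S_k$. The fibers of $E(1)$ are irreducible anticanonical curves, so $X$ carries an anticanonical pencil with irreducible members and $K_X^2=k$. An irreducible curve with $-K_X\cdot C\leq0$ would be a component of a member that misses the base points, and there is no such component. Hence $-K_X$ is ample. By the classification of del Pezzo surfaces (compare \cite[Theorem 3.1]{HH}), we have $k\leq9$, and $X$ is either $\PP^1\times\PP^1$ or the blow-up of $\PP^2$ at $9-k$ distinct points. Let $d$ be the divisibility of $K_X$. Thus $d=3$ for $\PP^2$, $d=2$ for $\PP^1\times\PP^1$, and $d=1$ otherwise.

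\begin{lemma}\label{L:homology}
There is an isomorphism $H_1(\Sigma_1^k;\Z)/V(W)\cong\Z/d$ that sends every $\delta_i$ to $1$.
\end{lemma}

\begin{proof}
Let $F_\infty\subset X$ be a smooth member other than the marked one. The complement of a tubular neighborhood of $F_\infty$ is obtained from $\Sigma_1^k\times D^2$ by attaching $2$-handles along the vanishing cycles. So its first homology is $H_1(\Sigma_1^k;\Z)/V(W)$. Since $X$ is simply connected, this group is also the cokernel of the map $H_2(X;\Z)\to\Z$, $A\mapsto A\cdot F_\infty$. It is therefore cyclic of order $d$, generated by a meridian of $F_\infty$. The marked fiber meets $F_\infty$ positively and transversely at the base points, so the $\delta_i$ are meridians with the same orientation.
\end{proof}

A Hurwitz move does not change $V(W)$. Hence $d$, and the homomorphism $\chi_W:H_1(\Sigma_1^k;\Z)\to\Z/d$ given by the lemma, depend only on the strict equivalence class of $W$. Each of $V(W)$ and $\chi_W$ determines the other. Let $\mathcal W_{k,d}$ be the set of strict equivalence classes with the given $k$ and $d$. The possible pairs $(k,d)$ are $(9,3)$, $(8,2)$ and $(k,1)$ with $k\leq8$. The pencils in Table~\ref{Tbl:list} realize all of them.

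\subsection{Pencils on $\PP^2$ and $\PP^1\times\PP^1$}

\begin{lemma}\label{L:upper}
If $(k,d)$ is $(9,3)$ or $(8,2)$, then $\mathcal W_{k,d}$ has at most $d^2$ elements.
\end{lemma}

\begin{proof}
Let $X$ be $\PP^2$ or $\PP^1\times\PP^1$, respectively. We parametrize the marked holomorphic pencils on $X$ by their marked fibers.

Let $\mathcal T$ be the Teichm\"uller space of $(T,x_1,\ldots,x_k)$. It is a connected complex manifold, and it carries a holomorphic family of marked curves $(E,p_1,\ldots,p_k)$. Consider the pairs consisting of a point of $\mathcal T$ and an isomorphism class of line bundles $L$ on $E$ with
\[
L^{\otimes d}\cong\OO_E(p_1+\cdots+p_k).
\]
They form an unramified covering $\widetilde{\mathcal T}\to\mathcal T$ of degree $d^2$.

For $X=\PP^2$, put $\mathcal P=\widetilde{\mathcal T}$. The bundle $L$ has degree $3$, and $|L|$ embeds $E$ in $X$. For $X=\PP^1\times\PP^1$, let $\mathcal P$ consist of the points of $\widetilde{\mathcal T}$ together with a decomposition $L\cong L_1\otimes L_2$ into non-isomorphic line bundles of degree $2$. The systems $|L_1|$ and $|L_2|$ together embed $E$ in $X$. Here the fibers of $\mathcal P\to\widetilde{\mathcal T}$ are tori with four points removed. So in both cases $\mathcal P$ is a complex manifold with at most $d^2$ components.

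A point of $\mathcal P$ thus gives an anticanonical curve $E\subset X$, unique up to automorphisms of $X$, with $-K_X|_E\cong L^{\otimes d}$. Since $H^1(\OO_X)=0$, the sequence
\[
0\to H^0(\OO_X)\to H^0(-K_X)\to H^0(E,L^{\otimes d})\to0
\]
is exact. Hence there is a unique anticanonical pencil that contains $E$ and has base locus $p_1+\cdots+p_k$. Locally on $\mathcal P$, the embeddings and the pencils can be chosen to vary holomorphically.

Blowing up the base points gives a relatively minimal elliptic surface with Euler characteristic $12$. A singular fiber has Euler characteristic at least $1$, with equality only for an irreducible nodal curve. So the pencil is a Lefschetz pencil with irreducible fibers exactly when it has twelve distinct singular members. This says that it meets the discriminant hypersurface in $|{-K_X}|$, which has degree $12$, in twelve distinct points. The set $\mathcal P^\circ\subset\mathcal P$ where this holds is the complement of a closed analytic subset. Its intersection with each component of $\mathcal P$ is therefore empty or connected.

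Each point of $\mathcal P^\circ$ gives a marked Lefschetz pencil, and the strict equivalence class of its factorization is locally constant. So at most $d^2$ classes arise. By Proposition~\ref{P:model}, every element of $\mathcal W_{k,d}$ comes from a marked holomorphic pencil on $X$. This pencil corresponds to a point of $\mathcal P^\circ$: take $E$ to be the marked fiber, and take $L=\OO(1)|_E$ or $(L_1,L_2)=(\OO(1,0)|_E,\OO(0,1)|_E)$.
\end{proof}

Let $\gamma$ be a non-separating simple loop through $x_k$ in $T\setminus\{x_1,\ldots,x_{k-1}\}$, and let $\gamma',\gamma''\subset\Sigma_1^k$ be its two parallel copies. The mapping class $t_{\gamma'}t_{\gamma''}^{-1}$ slides $\delta_k$ around $\gamma$. Let $P_k\subset\MCG(\Sigma_1^k)$ be the subgroup generated by these slides. It becomes trivial when $\delta_k$ is capped.

\begin{proposition}\label{P:minimal}
Let $(k,d)$ be $(9,3)$ or $(8,2)$. Then $W\mapsto\chi_W$ is a bijection from $\mathcal W_{k,d}$ to the set $\mathcal X$ of homomorphisms $H_1(\Sigma_1^k;\Z)\to\Z/d$ sending every $\delta_i$ to $1$. The group $P_k$ acts transitively on $\mathcal W_{k,d}$ by conjugation.
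\end{proposition}

\begin{proof}
Since $d$ divides $k$, the set $\mathcal X$ is a torsor under $H^1(T;\Z/d)$, so it has $d^2$ elements. The slide around $\gamma$ acts on $H_1(\Sigma_1^k;\Z)$ by $x\mapsto x\pm(x\cdot\gamma)\delta_k$. It therefore changes $\chi\in\mathcal X$ by plus or minus the Poincar\'e dual of $\gamma$. Thus $P_k$ acts transitively on $\mathcal X$. The map $W\mapsto\chi_W$ is equivariant and its domain is non-empty, so it is surjective. By Lemma~\ref{L:upper} it is bijective, and the last statement follows.
\end{proof}

\subsection{The non-minimal pencils}

\begin{proposition}\label{P:nonminimal}
For $k\leq8$, the set $\mathcal W_{k,1}$ has exactly one element.
\end{proposition}

\begin{proof}
Let $W$ represent an element of $\mathcal W_{k,1}$, and take a model as in Proposition~\ref{P:model}. Then $X$ is a blow-up of $\PP^2$ at $9-k$ distinct points. Each exceptional curve $C$ satisfies $-K_X\cdot C=1$. If $C$ passed through a base point, its proper transform in $E(1)$ would lie in a fiber. This is impossible, because the fibers are irreducible of arithmetic genus $1$. Hence the exceptional curves give sections $S_{k+1},\ldots,S_9$ of $E(1)$, and $S_1,\ldots,S_9$ are pairwise disjoint.

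After an isotopy of the marking $\mu$ relative to $x_1,\ldots,x_k$, we may assume that $\mu(x_i)\in S_i$ for all $i\leq9$. So the class of $W$ is obtained from an element of $\mathcal W_{9,3}$ by capping $\delta_{k+1},\ldots,\delta_9$. Any two elements of $\mathcal W_{9,3}$ are conjugate under $P_9$, by Proposition~\ref{P:minimal}. Capping commutes with Hurwitz moves and kills $P_9$, so they give the same element of $\mathcal W_{k,1}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and \ref{T:strict}]
Theorem~\ref{T:strict} follows from Lemma~\ref{L:homology}, the list of possible pairs $(k,d)$, and Propositions~\ref{P:minimal} and \ref{P:nonminimal}.

For Theorem~\ref{T:main}, note that the monodromy factorization of a relatively minimal genus-$1$ pencil is a holed torus relation. By Lemma~\ref{L:dichotomy}, this relation is trivial exactly when some fiber contains an embedded sphere, and the pencil is then isomorphic to a holomorphic one. Otherwise, Propositions~\ref{P:minimal} and \ref{P:nonminimal} show that its Hurwitz equivalence class is determined by $(k,d)$. The ten possible pairs $(k,d)$ are isomorphism invariants, and each is realized by exactly one of the holomorphic pencils in Table~\ref{Tbl:list}.
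\end{proof}

\section{Higher powers of the boundary multi-twist}\label{S:powers}

\subsection{Sixteen sections of the K3 surface}

Let $f_0:Z\to\PP^1$ be the elliptic modular surface of level $4$ \cite{Shioda}. It is a K3 surface whose singular fibers are six fibers of type $I_4$. Its sections $S_1,\ldots,S_{16}$ are pairwise disjoint and form a group $(\Z/4)^2$. The smooth locus of a singular fiber is the group $\C^*\times\Z/4$, and the sections meet it in its sixteen $4$-torsion points. So each of the four components meets exactly four sections. Let $F$ be the class of a fiber.

\begin{lemma}\label{L:root}
There is a class $r\in H_2(Z;\Z)$ with $r^2=-2$ and $r\cdot F=0$ that is a rational linear combination of $F,S_1,\ldots,S_{16}$.
\end{lemma}

\begin{proof}
Let $r$ be the sum of two adjacent components of a singular fiber. Then $r^2=-2$ and $r\cdot F=0$. Moreover $r\cdot S_i$ is $1$ for eight sections and $0$ for the other eight. Put $\varepsilon_i=1$ for the former and $\varepsilon_i=-1$ for the latter, and let $w=\frac14\sum\varepsilon_iS_i$. We have $w\cdot F=0$, $w^2=-2$ and $w\cdot r=2$. So $w+r$ is an algebraic class of square zero that is orthogonal to $F$. By the Hodge index theorem it is a rational multiple of $F$.
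\end{proof}

We now separate the critical values. Around each of the $24$ nodes $p$, choose a small ball that misses the sections and has coordinates in which $f_0=zw$. Replace $f_0$ there by $zw+\epsilon_p\rho(z,w)$, where $\rho$ is a cut-off function equal to $1$ near $p$, and the $\epsilon_p$ are small distinct constants. No new critical points appear, and we obtain a Lefschetz fibration $f:Z\to\PP^1$ with the same fiber class and the same sections $S_i$. It is relatively minimal because the intersection form of $Z$ is even. Choose a marking, and let $W$ be the resulting factorization of $\partial_{16}^{\,2}$. It consists of $24$ non-separating twists.

\begin{proof}[Proof of Theorem~\ref{T:powers}(1)]
Suppose that $f$ and all the $S_i$ are holomorphic for some complex structures on $Z$ and on the base. Then $Z$ is a relatively minimal elliptic surface over $\PP^1$ with a section and with Euler characteristic $24$, so it is again a K3 surface. The class $r$ of Lemma~\ref{L:root} is integral, and it is a rational combination of classes of curves. So it is dual to the first Chern class of a holomorphic line bundle $M$. The Riemann--Roch theorem gives
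\[
h^0(M)+h^0(M^{-1})\geq 2+r^2/2=1 .
\]
Thus $r$ or $-r$ is represented by an effective divisor. Since $r\cdot F=0$, this divisor is supported in fibers. All fibers of $f$ are irreducible, so $r^2=0$, a contradiction.
\end{proof}

This example is a perturbation of a holomorphic fibration with several nodes in each singular fiber. The next examples are non-holomorphic in a stronger sense: no complex structure on the total space makes their sections complex curves.

\subsection{Twisted fiber sums}

Twisted fiber sums with odd first Betti number were used by Ozbagci--Stipsicz \cite{OS} and Korkmaz \cite{Korkmaz} to construct non-complex Lefschetz fibrations. We apply this idea to a branched double cover.

Nikulin \cite{Nikulin} proved that sixteen disjoint smooth rational curves on a K3 surface form the branch locus of a double cover, and that this cover is the blow-up of a complex torus at sixteen points. Let $\widetilde Z\to Z$ be the cover branched along $\bigcup S_i$. Then $H_1(\widetilde Z;\Z)\cong\Z^4$. Over the marked fiber it restricts to a double cover $\widetilde T\to T$ branched at $x_1,\ldots,x_{16}$, where $\widetilde T$ has genus $9$. This cover corresponds to a homomorphism $\chi:H_1(\Sigma_1^{16};\Z)\to\Z/2$ with $\chi(\delta_i)=1$. The vanishing cycles of $W$ bound thimbles that miss the sections, so they lie in $\ker\chi$.

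Let $U\subset H_1(\widetilde T;\Z)$ be generated by all lifts of these vanishing cycles. The composition $\widetilde Z\to Z\to\PP^1$ has a section and has only Lefschetz critical points, two in each singular fiber. Therefore
\begin{equation}\label{E:Z4}
H_1(\widetilde T;\Z)/U\cong H_1(\widetilde Z;\Z)\cong\Z^4 .
\end{equation}
If $\gamma\subset T$ is an embedded arc joining two of the $x_i$ and avoiding the others, its preimage $\widetilde\gamma\subset\widetilde T$ is a simple closed curve.

\begin{lemma}\label{L:arc}
There is such an arc $\gamma$ for which $\widetilde\gamma\notin U\otimes\Q$ and $\widetilde\gamma\cdot U\neq0$.
\end{lemma}

\begin{proof}
Put $U_\Q=U\otimes\Q$. By \eqref{E:Z4}, it has dimension $14$, and its orthogonal complement $U_\Q^\perp$ for the intersection form has dimension $4$. The $(-1)$-eigenspace $H^-\subset H_1(\widetilde T;\Q)$ of the covering involution has dimension $16$.

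Choose a simplicial triangulation of $T$ with vertices $x_1,\ldots,x_{16}$, for instance one made from a $4\times4$ grid. In the lifted cell complex, the anti-invariant $1$-chains are spanned by the cycles $\widetilde\gamma$, where $\gamma$ runs over the edges. So these cycles span $H^-$. If two distinct edges share a vertex, their preimages cross exactly once and have intersection number $\pm1$.

Suppose that the class of every edge lies in $U_\Q$ or in $U_\Q^\perp$. If one lies in $U_\Q$, then those of the adjacent edges are not in $U_\Q^\perp$, so they also lie in $U_\Q$. Since the $1$-skeleton is connected, either $H^-\subset U_\Q$ or $H^-\subset U_\Q^\perp$. Both are impossible for dimension reasons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:powers}(2)]
Take $\gamma$ as in Lemma~\ref{L:arc}, and let $e\subset\Sigma_1^{16}$ be the boundary of a regular neighborhood of $\gamma$. For $q\geq1$, let $W^{(q)}$ be the conjugate of $W$ by $t_e^q$. Since $\partial_{16}$ is central, the product of $n/2-1$ copies of $W$ and one copy of $W^{(q)}$ is a factorization $W_q$ of $\partial_{16}^{\,n}$. Let $Y_q$ be the total space of the corresponding fibration, and let $B_q\subset Y_q$ be the union of its sixteen sections. The manifold $Y_q$ is simply connected, because there is a section and the vanishing cycles of $W$ already generate $\pi_1(T)$.

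The group $H_1(Y_q\setminus B_q;\Z)$ is the quotient of $H_1(\Sigma_1^{16};\Z)$ by the vanishing cycles and by $n\delta_1$. The last relation comes from the meridian of a regular fiber, pushed next to a section of square $-n$. The twist $t_e$ acts trivially on $H_1(\Sigma_1^{16};\Z)$ and $n$ is even, so $\chi$ descends to this quotient. We obtain a double cover $\widetilde Y_q\to Y_q$ branched along $B_q$. It is the only one, since $Y_q$ is simply connected. Hence $H_1(\widetilde Y_q;\Z)$ is an invariant of the pair $(Y_q,B_q)$, and so of the Hurwitz equivalence class of $W_q$.

The twist $t_e$ lifts to $t_{\widetilde\gamma}^2$. As in \eqref{E:Z4}, we get
\[
H_1(\widetilde Y_q;\Z)\cong H_1(\widetilde T;\Z)\big/\bigl(U+t_{\widetilde\gamma}^{2q}(U)\bigr).
\]
By Lemma~\ref{L:arc}, we have $\widetilde\gamma\cdot U=a\Z$ for some $a>0$, and the image of $\widetilde\gamma$ in \eqref{E:Z4} is $b$ times a primitive vector for some $b>0$. Since $U+t_{\widetilde\gamma}^{2q}(U)=U+2qa\Z\widetilde\gamma$, it follows that
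\[
H_1(\widetilde Y_q;\Z)\cong\Z^3\oplus\Z/2qab .
\]
Thus no two of the $W_q$ are Hurwitz equivalent.

Finally, suppose that $B_q$ is a complex curve for some complex structure on $Y_q$. A simply connected compact complex surface is K\"ahler \cite[Chapter IV, \S3]{BHPV}. The double cover branched along $B_q$ is then a complex submanifold of a holomorphic $\PP^1$-bundle over $Y_q$, so it is also K\"ahler. This contradicts $b_1(\widetilde Y_q)=3$. In particular no $W_q$ is holomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{BH}
R.~\.{I}.~Baykur and K.~Hayano, \emph{Hurwitz equivalence for Lefschetz fibrations and their multisections}, Contemp. Math. \textbf{675} (2016), 1--24.

\bibitem{FL}
B.~Farb and E.~Looijenga, \emph{The smooth Mordell--Weil group and mapping class groups of elliptic surfaces}, arXiv:2403.15960.

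\bibitem{Gompf}
R.~E.~Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. \textbf{2} (2004), 177--206.

\bibitem{GS}
R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Gromov}
M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{HH}
N.~Hamada and K.~Hayano, \emph{Classification of genus-$1$ holomorphic Lefschetz pencils}, Turkish J. Math. \textbf{45} (2021), 1079--1119; arXiv:2008.02925.

\bibitem{HKM}
N.~Hamada, R.~Kobayashi and N.~Monden, \emph{Non-holomorphic Lefschetz fibrations with $(-1)$-sections}, Pacific J. Math. \textbf{298} (2019), 375--398.

\bibitem{HLS}
H.~Hofer, V.~Lizan and J.-C.~Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.

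\bibitem{Kas}
A.~Kas, \emph{On the deformation types of regular elliptic surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 107--111.

\bibitem{Korkmaz}
M.~Korkmaz, \emph{Noncomplex smooth $4$-manifolds with Lefschetz fibrations}, Internat. Math. Res. Notices (2001), 115--128.

\bibitem{KO}
M.~Korkmaz and B.~Ozbagci, \emph{On sections of elliptic fibrations}, Michigan Math. J. \textbf{56} (2008), 77--87.

\bibitem{LS}
S.~E.~B.~Lee and C.~A.~Serv\'an, \emph{Infinitely many Lefschetz pencils on ruled surfaces}, arXiv:2602.10051.

\bibitem{Matsumoto}
Y.~Matsumoto, \emph{Lefschetz fibrations of genus two: a topological approach}, in: Topology and Teichm\"uller spaces (Katinkulta, 1995), World Scientific, 1996, 123--148.

\bibitem{McDuff}
D.~McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

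\bibitem{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{Moishezon}
B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.

\bibitem{Nikulin}
V.~V.~Nikulin, \emph{On Kummer surfaces}, Math. USSR-Izv. \textbf{9} (1975), 261--275.

\bibitem{OS}
B.~Ozbagci and A.~I.~Stipsicz, \emph{Noncomplex smooth $4$-manifolds with genus-$2$ Lefschetz fibrations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3125--3128.

\bibitem{Shioda}
T.~Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\bibitem{ST}
B.~Siebert and G.~Tian, \emph{On the holomorphicity of genus two Lefschetz fibrations}, Ann. of Math. (2) \textbf{161} (2005), 959--1020.

\bibitem{Tanaka}
S.~Tanaka, \emph{On sections of hyperelliptic Lefschetz fibrations}, Algebr. Geom. Topol. \textbf{12} (2012), 2259--2286.

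\bibitem{Taubes}
C.~H.~Taubes, \emph{More constraints on symplectic forms from Seiberg--Witten invariants}, Math. Res. Lett. \textbf{2} (1995), 9--13.

\end{thebibliography}

\end{document}
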